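\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
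\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Coherence of stationary KPZ]{Temporal coherence of the stationary KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ solve the KPZ equation on the line, started from a two-sided Brownian motion. For every fixed $\lambda>0$, we find the exact large time asymptotics of $\EE e^{i\lambda h(t,0)}$. This function describes the temporal coherence of one-dimensional driven condensates and oscillator arrays, and in the physics literature it is expected to decay like $\exp(-ct^{2/3})$. We show that its modulus is instead $\exp(-(\frac23+o(1))\lambda^{3/2}t^{1/2})$, and we compute all corrections down to the constant factor. The law $\exp(-ct^{2/3})$ also fails for the narrow wedge and, for most $\lambda$, for the flat initial condition. The proof continues the lower tail of the height into the complex plane.
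\end{abstract}

\maketitle

\section{Main result}

Let $Z$ be the solution to the stochastic heat equation
\begin{equation}\label{e.she}
\partial_tZ=\tfrac12\partial_x^2Z+\xi Z,\qquad Z(0,x)=e^{W(x)},\qquad t>0,\ x\in\R,
\end{equation}
where $\xi$ is a space-time white noise and $W$ is an independent two-sided Brownian motion with $W(0)=0$. Then $h=\log Z$ is the stationary solution to the KPZ equation. We are interested in the coherence function
\[
g_\lambda(t)=\EE\exp\big(i\lambda(h(t,0)+\tfrac t{24})\big).
\]
Write $\gamma$ for Euler's constant and $\zeta$ for the Riemann zeta function, and put
\[
c_0=2^{1/24}e^{\zeta'(-1)},\qquad \Theta=(32\lambda^3t)^{1/4}e^{-3\pi i/8}.
\]
All complex powers are principal. Our main result is as follows.

\begin{theorem}\label{t.main}
For every $\lambda>0$, as $t\to\infty$,
\begin{equation}\label{e.main}
g_\lambda(t)\sim\frac{\sqrt\pi\,e^2c_0}{2^{9/2}}\,
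\frac{e^{2i\gamma\lambda-\pi^2\lambda^2/6}}{\Gamma(1-i\lambda)^2}\,
\Theta^{23/12}\exp\Big(\frac{\Theta^2}6-\frac{2\sqrt2}3\Theta\Big).
\end{equation}
In particular,
\[
\log|g_\lambda(t)|=-\tfrac23(\lambda^3t)^{1/2}-\tfrac43(\sqrt2-1)^{1/2}(\lambda^3t)^{1/4}+\tfrac{23}{48}\log t+O(1).
\]
\end{theorem}

The scale $t^{1/2}$ also appears out of equilibrium. In the next statement, $g_\lambda$ is defined in the same way with a different initial condition in \eqref{e.she}.

\begin{theorem}\label{t.other}
(i) If $Z(0,\cdot)=\delta_0$, then for every $\lambda>0$, as $t\to\infty$,
\[
g_\lambda(t)\sim\frac{\sqrt\pi\,c_0}2\,\frac{e^{-\pi^2\lambda^2/6}}{\Gamma(1-i\lambda)}\,\Theta^{11/12}\exp\Big(\frac{\Theta^2}6\Big).
\]
(ii) If $h(0,\cdot)$ is deterministic and bounded, then for every $L>0$ there is $C>0$ such that, for all large $t$,
\[
\int_{-L}^L\log|g_\lambda(t)|\,d\lambda\geq-Ct^{1/2}.
\]
Hence, for any $c>0$, the set of $\lambda\in[-L,L]$ with $|g_\lambda(t)|\leq\exp(-ct^{2/3})$ has measure $O(t^{-1/6})$.
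\end{theorem}

\subsection{Context}

Besides growing interfaces, the KPZ equation describes the phase of a noisy oscillating medium \cite{gmsb}, and in particular that of a driven-dissipative condensate \cite{ascdt,jgw,hsad}. After a change of units, the phase is $\lambda h$, where $\lambda$ is fixed by the parameters of the medium. An interferometer measures the correlations of the field $e^{i\lambda h}$, and in the stationary state their modulus at time lag $t$ is $|g_\lambda(t)|$.

The standard prediction for this quantity comes from the approximation
\begin{equation}\label{e.gauss}
|g_\lambda(t)|\approx\exp\big(-\tfrac12\lambda^2\Var\,h(t,0)\big).
\end{equation}
The variance is of order $t^{2/3}$ \cite{bqs}, so \eqref{e.gauss} gives the stretched exponential $\exp(-ct^{2/3})$. This law was used to identify KPZ behavior in the polariton experiment \cite{fontaine}, and it remains the usual signature of the KPZ phase, see e.g.\ \cite{zundel} and, in two dimensions, \cite{fontaine2}. The approximation is reasonable when $\lambda^3t$ is small. For fixed $\lambda$ and large $t$ it neglects cumulants that are much larger than the variance, and to our knowledge the true rate of decay had not been determined.

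Theorem~\ref{t.main} shows that the stretching exponent is $1/2$. This is also the exponent for the linear Edwards--Wilkinson equation, whose stationary coherence is $\exp(-\lambda^2\sqrt{t/2\pi})$. At leading order, the nonlinearity is therefore seen in the power of $\lambda$ and not in the power of $t$. There is no conflict with \cite{fontaine}, where the fit is made while the coherence lies between $0.57$ and $0.75$.

On the mathematical side, the law of $h(t,0)$ was computed in \cite{bcfv}, after the replica calculation in \cite{is}. With
\[
\tau=(t/2)^{1/3},\qquad H=h(t,0)+t/24,
\]
it was shown in \cite{bcfv} that $H/\tau$ converges to the Baik--Rains distribution \cite{br}. This gives the limit of $g_\lambda(t)$ for $\lambda$ of order $1/\tau$. A fixed $\lambda$ corresponds to a frequency of order $\tau$, at which the characteristic function of $H/\tau$ turns out to be smaller than any power of $t$. The other closely related results concern the lower tail of the narrow wedge solution \cite{cg,cc,ccr}. The term $\pi^2\mu^2/6$ in \eqref{e.tail} below agrees with the quartic term of the rate function appearing there. Those estimates are on the real axis, so they do not control the cancellations in a Fourier integral.

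The exponent $1/2$ can be guessed as follows. The density of $H/\tau$ behaves like $e^{s^3/12}$ for large negative $s$. If this remains true for complex $s$, then the Fourier integral at frequency $\lambda\tau$ has a saddle point at $s^2=-4i\lambda\tau$, where $s^3$ is of order $\tau^{3/2}\asymp t^{1/2}$. Two difficulties arise. First, at $|s|\asymp\sqrt\tau$ the finite time corrections are not negligible, and in the stationary formula they are added to a quantity that is itself exponentially small. We show that the dangerous terms cancel exactly, and that the remaining ones form a determinant which can be evaluated. Second, the contour has to cross a sector where the Painlev\'e II function has poles and the cubic asymptotics fail. There we use a bound on singular values, improved by the maximum principle.

In Section~\ref{s.exact} we write $g_\lambda$ as the Fourier transform of an entire function. This function is studied near the negative axis in Section~\ref{s.tail}, and away from it in Section~\ref{s.upper}. The two theorems are proved in Sections~\ref{s.saddle} and~\ref{s.other}.

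We always assume that $t$ is large, and we do not display the dependence on $t$. Constants $C$ are independent of $t$. The pairing $\la f,g\ra=\int_0^\infty fg$ is bilinear, $f\otimes g$ is the operator $f\la g,\cdot\ra$, and $\|\cdot\|_1$ is the trace norm. The symbol $\int_{(c)}$ stands for $\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}$.

\section{Exact formula}\label{s.exact}

In this section we put the result of \cite{bcfv} in a form suited to complex arguments. Let
\[
\rho(z)=\frac{\Gamma(1-z)}{\Gamma(1+z)},\qquad G(z,w)=\rho(z)\rho(w)\frac{\pi(z+w)}{\sin\pi(z+w)}.
\]
The function $G$ is analytic for $|\Re z|,|\Re w|<\frac12$. By Stirling's formula, $\rho$ and $G$ are bounded for $\Re z,\Re w\in[0,\frac14]$. For $c\in[1,\tau/4]$, define
\begin{equation}\label{e.Kf}
\begin{aligned}
K(x,x')&=\int_{(c)}\int_{(c)}e^{z^3/3-xz}\,e^{w^3/3-x'w}\,\frac{G(z/\tau,w/\tau)}{z+w}\,dz\,dw,\\
f(x)&=1-\int_{(c)}e^{z^3/3-xz}\,\frac{G(z/\tau,0)}z\,dz.
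\end{aligned}
\end{equation}
These functions are entire and do not depend on $c$. For $s\in\C$, let $f_s=f(s+\cdot)$, and let $K_s$ be the operator on $L^2(\R_+)$ with kernel $K(s+u,s+u')$.

If $s=x+iy$ and $z=c+i(\frac y{2c}+\eta)$, then
\begin{equation}\label{e.E}
|e^{z^3/3-sz}|=e^{\cE-c\eta^2},\qquad \cE:=\frac{c^3}3-cx+\frac{y^2}{4c}.
\end{equation}
Since \eqref{e.Kf} writes $K_s$ as an integral of rank one operators, we get, for $u,u'\geq0$,
\begin{equation}\label{e.basic}
\begin{gathered}
\|K_s\|_1\leq Ce^{2\cE},\qquad|K(s+u,s+u')|\leq Ce^{2\cE-u-u'},\\
|1-f_s(u)|\leq Ce^{\cE-u}.
\end{gathered}
\end{equation}
We can therefore define an entire function by the Fredholm determinant on $L^2(\R_+)\oplus\C$,
\begin{equation}\label{e.Xi}
\Xi(s)=\det\cM_s,\qquad
\cM_s=\begin{pmatrix}1-K_s&K_sf_s\\ \la K_sf_s,\cdot\ra&m(s)\end{pmatrix},
\end{equation}
where
\[
m(s)=s-\frac{2\gamma}\tau+\int_0^\infty(1-f_s^2)-\la f_s,K_sf_s\ra.
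\]
Let $\cX_1,\cX_2$ be standard exponential random variables, independent of each other and of $H$.

\begin{proposition}\label{p.exact}
On the real line, $\Xi'$ is the distribution function of $(H-\log\cX_1-\log\cX_2)/\tau$. Consequently,
\begin{equation}\label{e.fourier}
\Gamma(1-i\lambda)^2g_\lambda(t)=\int_\R e^{i\lambda\tau s}\,\Xi''(s)\,ds.
\end{equation}
\end{proposition}

This is a variant of the stationary formula in \cite{bcfv}. As there and in \cite{fs}, it is obtained by separating a rank one term and then removing a drift.

\begin{proof}
Fix $s\in\R$ and a small $\eps>0$. Let $Z_\eps$ be the solution started from $\exp(W(x)-\eps|x|/\tau)$, and set $\nu=2\eps/\tau$ and $\cU_\eps=Z_\eps(t,0)e^{t/24-\tau s}$. We apply \cite[Theorem 2.9]{bcfv} with $X=0$, $\beta=-b=\eps/\tau$ and $S=e^{-\tau s}$. After writing the Bessel function as an integral and replacing $w$ by $-w$, it reads
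\begin{equation}\label{e.bcfv}
\EE\int_0^\infty p^{\nu-1}e^{-p-\cU_\eps/p}\,dp=\Gamma(\nu)\det(1-K^\eps_s).
\end{equation}
Here $K^\eps$ is given by the double integral in \eqref{e.Kf}, with $c\in(0,\eps)$ and with the symbol $G(z/\tau,w/\tau)/(z+w)$ replaced by
\[
\frac{\Gamma(\frac{\eps-z}\tau)\Gamma(\frac{\eps-w}\tau)}{\Gamma(\frac{\eps+z}\tau)\Gamma(\frac{\eps+w}\tau)}\,
\frac{\pi/\tau}{\sin(\pi\frac{z+w}\tau)}
=G_\eps(z,w)\Big(\frac1{z+w}+\frac{2\eps}{(\eps-z)(\eps-w)}\Big),
\]
where
\[
G_\eps(z,w)=\frac{\Gamma(1+\frac{\eps-z}\tau)\Gamma(1+\frac{\eps-w}\tau)}{\Gamma(1+\frac{\eps+z}\tau)\Gamma(1+\frac{\eps+w}\tau)}\,
\frac{\pi\frac{z+w}\tau}{\sin(\pi\frac{z+w}\tau)}.
\]

Put $b_\eps=G_\eps(\eps,\eps)=1+4\gamma\eps/\tau+O(\eps^2)$, and write
\[
G_\eps(z,w)=b_\eps^{-1}G_\eps(z,\eps)G_\eps(w,\eps)+(\eps-z)(\eps-w)\tilde G_\eps(z,w).
\]
The function $\tilde G_\eps$ is symmetric and analytic for $\Re z,\Re w\in[0,1]$, and it is bounded uniformly in $\eps$ on $\Re z=\Re w=1$. Hence $K^\eps=\tilde K^\eps+\kappa f^\eps\otimes f^\eps$ with $\kappa=2\eps/b_\eps$. The kernel $\tilde K^\eps$ has symbol $G_\eps/(z+w)+2\eps\tilde G_\eps$, and its contours can be moved to $c=1$. Moving the contour in $f^\eps$ as well, we get
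\[
f^\eps(x)=b_\eps e^{\eps^3/3-\eps x}-\int_{(1)}e^{z^3/3-xz}\,\frac{G_\eps(z,\eps)}{z-\eps}\,dz.
\]

For a symmetric trace class operator $T$ and $\phi\in L^2(\R_+)$, we have
\[
\kappa^{-1}\det(1-T-\kappa\,\phi\otimes\phi)=
\det\begin{pmatrix}1-T&T\phi\\ \la T\phi,\cdot\ra&\kappa^{-1}-\la\phi,\phi\ra-\la\phi,T\phi\ra\end{pmatrix}.
\]
Indeed, both sides equal $\det(1-T)(\kappa^{-1}-\la\phi,(1-T)^{-1}\phi\ra)$ when $1-T$ is invertible, and both are continuous in $T$. We take $T=\tilde K^\eps_s$, $\phi=f^\eps_s$ and let $\eps\to0$. The two divergent terms combine to give
\[
\kappa^{-1}-\int_s^\infty b_\eps^2e^{2\eps^3/3-2\eps x}dx
=\frac{b_\eps}{2\eps}\big(1-b_\eps e^{2\eps^3/3-2\eps s}\big)\to s-\frac{2\gamma}\tau.
\]
All other terms converge by dominated convergence, with bounds as in \eqref{e.basic} for $c=1$. Since $\Gamma(\nu)\kappa\to\tau$, the r.h.s.\ of \eqref{e.bcfv} tends to $\tau\Xi(s)$.

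The derivative in $s$ of the l.h.s.\ of \eqref{e.bcfv} is
\[
\tau\,\EE\int_0^\infty p^\nu e^{-p}\,\frac{\cU_\eps}{p^2}e^{-\cU_\eps/p}\,dp,
\]
and the inner integral is at most $1$. As $\eps\to0$, the initial data increase, so $\cU_\eps$ increases to $\cU=e^{H-\tau s}$. The derivative thus converges boundedly to $\tau\EE e^{-\cU/\cX_1}=\tau\PP(\cU\leq\cX_1\cX_2)$. This proves the first claim, and \eqref{e.fourier} follows from $\EE\cX_1^{-i\lambda}=\Gamma(1-i\lambda)$.
\end{proof}

\section{Lower tail}\label{s.tail}

Let $\Sigma=\{s\neq0:|\arg(-s)|<\pi/3\}$, and for $s\in\Sigma$ put
\[
P(s)=2^{-3/2}c_0\,(-s)^{-5/8}\exp\Big(\frac{s^3}{12}-\frac{2\sqrt2}3(-s)^{3/2}\Big).
\]
This section is devoted to the following asymptotics.

\begin{proposition}\label{p.tail}
As $t\to\infty$, uniformly for $s/\sqrt\tau$ in compact subsets of $\Sigma$,
\begin{equation}\label{e.tail}
\Xi(s)\sim P(s)\exp\Big(\frac{\pi^2\mu^2}6-2\gamma\mu\Big),\qquad\mu:=\frac{s^2}{4\tau}.
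\end{equation}
\end{proposition}

We will treat $K_s$ as a perturbation of the Airy kernel, which corresponds to $G\equiv1$. Let $A=A_s$ be the operator on $L^2(\R_+)$ with kernel $\Ai(s+u+u')$, so that $A^2$ is the Airy kernel and $F(s)=\det(1-A_s^2)$ is the Tracy--Widom distribution function. We use three known facts.

First, $(\log F)''=-q^2$, where $q$ is the Hastings--McLeod solution of $q''=sq+2q^3$ \cite{tw}. Second, $q$ has no poles in $\Sigma\cup\R$, and
\begin{equation}\label{e.q}
q(s)=\sqrt{-s/2}\,\big(1+O(|s|^{-3/2})\big)
\end{equation}
as $s\to\infty$ in closed subsectors of $\Sigma$, see \cite{ik} and \cite[Theorem 2.1, Proposition 3.1]{hxz}. Third, with $\alpha(s)=\exp(-\int_s^\infty q)$, as $s\to-\infty$ along the real axis,
\begin{equation}\label{e.bbd}
F(s)\sim c_0(-s)^{-1/8}e^{s^3/12},\qquad\alpha(s)\sim2^{-1/2}e^{-\frac{\sqrt2}3(-s)^{3/2}},
\end{equation}
see \cite[Theorem 1]{bbd}.

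A zero of $F$ would be a pole of $q$, so $R=R_s=(1-A_s^2)^{-1}$ is analytic near $\Sigma\cup\R$. The kernel of $R-1$ decays rapidly, and $R$ also acts on bounded functions. For $r\in\C$, let $e_r=\Ai(s+r+\cdot)$. Let $a=(1-A)1$, where $1$ is the constant function. Define
\[
\varphi(s,r)=(Re_r)(0),\quad U(s;r,r')=\la e_r,Re_{r'}\ra,\quad d(s,r)=1-\la a,Re_r\ra.
\]
For two functions that tend to $1$ exponentially, put $\la\phi,\tilde\phi\ra_*=\int_0^\infty(\phi\tilde\phi-1)$, and set
\[
B(s)=s-\la a,Ra\ra_*.
\]
The next lemma is an application of the resolvent calculus of \cite{tw}. The formula for $B$ goes back to \cite{br}.

\begin{lemma}\label{l.airy}
For $s\in\Sigma\cup\R$ and $r,r'\in\C$, we have $\varphi(s,0)=q(s)$ and
\begin{gather}
\partial_sU(s;r,r')=-\varphi(s,r)\varphi(s,r'),\qquad\partial_s^2\varphi=(s+r+2q^2)\varphi,\label{e.ode}\\
d(s,0)=\alpha(s),\qquad\partial_rd(s,r)=\alpha(s)\big(\varphi(s,r)+U(s;r,0)\big),\label{e.d}\\
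B=(s+2q^2-2q')\alpha^2.\label{e.B}
\end{gather}
\end{lemma}

\begin{proof}
By analyticity, we may assume $s\in\R$ and $r,r'\geq0$. For functions $\phi,\psi$ on $\R$, write $\phi_s=\phi(s+\cdot)$, $\hat\phi(s)=(R\phi_s)(0)$ and $[\phi,\psi]=\la\phi_s,R\psi_s\ra$. By \cite{tw}, we have $\widehat\Ai=q$, and the resolvent kernel $\mathcal R$ of the Airy kernel on $(s,\infty)$ satisfies $\partial_s\mathcal R(x,x')=-\mathcal R(x,s)\mathcal R(s,x')$. The latter gives $[\phi,\psi]'=-\hat\phi\hat\psi$, which contains the first identity in \eqref{e.ode}.

From $\partial_sA^2=-e_0\otimes e_0$ we get $\partial_sR=-Re_0\otimes Re_0$, and hence
\[
(\hat\phi)'=\widehat{\phi'}-q[\Ai,\phi],\qquad[\Ai',\phi]+[\Ai,\phi']=-q\hat\phi+[\Ai,\Ai][\Ai,\phi].
\]
The commutator of multiplication by $x$ with the Airy kernel is $\Ai\otimes\Ai'-\Ai'\otimes\Ai$, so
\[
\widehat{x\phi}=s\hat\phi-q[\Ai',\phi]+\widehat{\Ai'}\,[\Ai,\phi].
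\]
For $\phi=\Ai(\cdot+r)$ we have $\phi''=(x+r)\phi$, and the last three identities yield
\[
(\hat\phi)''=(s+r+2q^2)\hat\phi+\big(\widehat{\Ai'}-q[\Ai,\Ai]-q'\big)[\Ai,\phi].
\]
The coefficient of $[\Ai,\phi]$ vanishes by the formula for $(\widehat\Ai)'$. This proves \eqref{e.ode}.

The function $b=Ra$ solves $b+Ab=1$. Since $\la e_r,b\ra=(Ab)(r)$, we have $d(s,r)=b(r)$. The rule for $[\phi,\psi]'$ gives $\partial_sd(s,0)=q\,d(s,0)$, and $d(s,0)\to1$ as $s\to\infty$, so $d(s,0)=\alpha$. Differentiating $b+Ab=1$ and integrating by parts, we get $(1-A)b'=\alpha e_0$. Thus $b'=\alpha(Re_0+ARe_0)$, which is \eqref{e.d} because the kernel of $RA$ is symmetric.

Finally, the same rule gives $B'=\alpha^2$. By the Painlev\'e equation, the r.h.s.\ of \eqref{e.B} also has derivative $\alpha^2$. Both sides are $s+o(1)$ as $s\to\infty$, so they agree.
\end{proof}

\begin{lemma}\label{l.FB}
As $s\to\infty$ in a closed subsector of $\Sigma$, we have $s+2q^2=O(|s|^{-2})$, the relations \eqref{e.bbd} remain valid, and
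\[
B(s)\sim(-2s)^{-1/2}\alpha(s)^2,\qquad F(s)B(s)\sim P(s).
\]
\end{lemma}

\begin{proof}
By Cauchy's estimates, \eqref{e.q} can be differentiated. Hence $-2q'\sim(-2s)^{-1/2}$ and $s+2q^2=q''/q=-\frac14s^{-2}+O(|s|^{-7/2})$. It follows that
\[
(\log F)''=\frac s2+\frac1{8s^2}+O(|s|^{-7/2}),\qquad(\log\alpha)'=\sqrt{-s/2}+O(|s|^{-5/2}).
\]
We integrate these relations and read off the constants of integration from the real axis. The last two claims then follow from \eqref{e.B}.
\end{proof}

To prove Proposition~\ref{p.tail}, it is enough to consider sequences along which $s/\sqrt\tau$ converges in $\Sigma$. We assume this for the rest of the section, and we write $\mu$ for the limit of $s^2/4\tau$. Let $J(z)=\sum_{n\geq0}z^n/n!^2$.

\begin{lemma}\label{l.res}
(i) We have $\|R_s\|\leq e^{C\tau^{3/4}}$.

(ii) For $|r|,|r'|\leq\tau$,
\[
|U(s;\tfrac r\tau,\tfrac{r'}\tau)|\leq C\tau e^{C\sqrt{|r|}+C\sqrt{|r'|}},\qquad|d(s,\tfrac r\tau)|\leq C|\alpha(s)|e^{C\sqrt{|r|}}.
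\]

(iii) For all $r,r'\in\C$, we have $\tau^{-1}U(s;\frac r\tau,\frac{r'}\tau)\to\int_0^\mu J(pr)J(pr')\,dp$.
\end{lemma}

\begin{proof}
We integrate \eqref{e.ode} along the segment $[0,s]$:
\begin{equation}\label{e.Uint}
U(s;r,r')=U(0;r,r')-\int_0^s\varphi(y,r)\varphi(y,r')\,dy.
\end{equation}

(i) The operator $R-1=ARA$ has kernel $U(s;r,r')$, $r,r'\geq0$. For $r\geq0$, the decay of the Airy function gives $|\varphi(0,r)|+|\partial_s\varphi(0,r)|\leq Ce^{-r^{3/2}/2}$. Since $y+2q(y)^2$ is bounded on $[0,s]$, Gronwall's inequality and \eqref{e.ode} give
\[
|\varphi(y,r)|\leq C\exp\big(-\tfrac12r^{3/2}+C(1+\sqrt r)|s|\big),\qquad y\in[0,s].
\]
The $L^2$ norm in $r$ of the r.h.s.\ is at most $e^{C|s|^{3/2}}$, and (i) follows from \eqref{e.Uint}.

(ii) Choose $y_1\in[0,s]$, with $|y_1|$ a large constant, so that $|q(y)|^2\asymp|y|$ on $[y_1,s]$. For $|r|\leq\tau$, the function $\varphi(\cdot,r/\tau)$ is bounded on $[0,y_1]$. On $[y_1,s]$, put $\chi=\varphi(\cdot,r/\tau)/q$. By Lemma~\ref{l.airy}, we have $(q^2\chi')'=\frac r\tau q^2\chi$, and both $\chi(y_1)-1$ and $\chi'(y_1)$ are $O(|r|/\tau)$. Therefore
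\begin{equation}\label{e.volterra}
\chi(y)=1+O\Big(\frac{|r|\log\tau}\tau\Big)+\frac r\tau\int_{y_1}^y\int_{y_1}^{y'}\frac{q(y'')^2}{q(y')^2}\chi(y'')\,dy''dy'.
\end{equation}
The ratio in the integral is bounded and $|s|^2\leq C\tau$. The $n$-th term of the Neumann series is thus at most $C(1+\sqrt{|r|})(C|r|)^n/(2n)!$, and so
\[
|\varphi(y,\tfrac r\tau)|\leq C\tau^{1/4}e^{C\sqrt{|r|}},\qquad y\in[0,s].
\]
The bound on $U$ follows from \eqref{e.Uint}, and then the bound on $d$ follows from \eqref{e.d}.

(iii) Fix $r$ and put $y=\theta s$ with $\theta\in(0,1]$. In these variables, the ratio in \eqref{e.volterra} tends to $\theta''/\theta'$ and $rs^2/\tau\to4\mu r$. By dominated convergence, the $n$-th term of the Neumann series tends to $(\mu r\theta^2)^n/n!^2$, so $\chi(\theta s)\to J(\mu r\theta^2)$. Also, $-s\,q(\theta s)^2/\tau\to2\mu\theta$. We insert this in \eqref{e.Uint} and substitute $p=\mu\theta^2$.
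\end{proof}

We now turn to the perturbation. Since $G(z,-z)=1$, we can write
\begin{equation}\label{e.v}
G(z,w)=1+(z+w)\sum_{m,n\geq0}v_{mn}z^mw^n,
\end{equation}
where $v_{mn}=v_{nm}$, $v_{00}=2\gamma$ and $|v_{mn}|\leq C4^{m+n}$. Let
\[
\pi_m(p)=\frac{(-p)^m}{m!},\qquad u_{mn}(\mu)=\int_0^\mu\pi_m(p)\pi_n(p)\,dp.
\]
The matrices $\tilde u(\mu)=(8^{m+n}u_{mn}(\mu))$ and $\tilde v=(8^{-m-n}v_{mn})$ are trace class on $\ell^2$, so $D(\mu)=\det(1-\tilde u(\mu)\tilde v)$ is an entire function. In fact,
\begin{equation}\label{e.D}
D(\mu)=\exp\Big(\frac{\pi^2\mu^2}6-2\gamma\mu\Big).
\end{equation}
This computation is independent of the rest of the argument and is given in the appendix.

\begin{proof}[Proof of Proposition~\ref{p.tail}]
Let $N=\lfloor\tau/32\rfloor$, and let $G^N$ be obtained by keeping only the terms with $m,n<N$ in \eqref{e.v}. Define $K^N,f^N,\cM^N$ as in \eqref{e.Kf} and \eqref{e.Xi}, with $G^N$ in place of $G$.

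\smallskip
\emph{Step 1: truncation.} For $\Re z,\Re w\in[0,\frac14]$ and $M=8\max(|z|,|w|)$, we have
\[
|G(z,w)-G^N(z,w)|\leq C(M^N+M^{2N}).
\]
For $M\leq1$ this is a bound on the tail of the series, and for $M\geq1$ we bound $G$ and $G^N$ separately. Take $c=\tau^{1/4}$ in \eqref{e.E}. Then $\cE=O(\tau^{3/4})$ and $|z|\leq C\tau^{1/4}+|\eta|$, so
\begin{equation}\label{e.moments}
\int_\R|z/\tau|^n\,|e^{z^3/3-sz}|\,d\eta\leq e^{C\tau^{3/4}}(C\tau^{-1/2})^n,\qquad0\leq n\leq\tau.
\end{equation}
It follows that $K_s-K_s^N$ and $f_s-f_s^N$ satisfy the bounds in \eqref{e.basic}, with $e^{2\cE}$ and $e^{\cE}$ replaced by $e^{-2\tau}$. Hence
\begin{equation}\label{e.trunc}
\|\cM_s-\cM_s^N\|_1\leq e^{-\tau}.
\end{equation}

\smallskip
\emph{Step 2: reduction to a finite matrix.} For $m<N$, let
\[
\psi_m(u)=\tau^{-1/2}\int_{(c)}e^{z^3/3-(s+u)z}(z/\tau)^m\,dz=\tau^{-1/2}(-\partial_r)^me_{r/\tau}(u)\big|_{r=0},
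\]
and let $\Psi:\C^N\to L^2(\R_+)$ have columns $\psi_m$. Put $V=(v_{mn})_{m,n<N}$ and $\be=(\tau^{-1/2},0,\dots,0)^T$. Then
\[
K_s^N=A^2+\Psi V\Psi^T,\qquad f_s^N=a-\Psi V\be,\qquad\be^TV\be=2\gamma/\tau.
\]
Set $\bU=\Psi^TR\Psi$ and $\bd=\be-\Psi^TRa$, that is,
\[
\bU_{mn}=\tau^{-1}(-\partial_r)^m(-\partial_{r'})^nU(s;\tfrac r\tau,\tfrac{r'}\tau),\qquad
\bd_m=\tau^{-1/2}(-\partial_r)^md(s,\tfrac r\tau),
\]
evaluated at $r=r'=0$. We use Lemma~\ref{l.res}(ii) and Cauchy's estimates on the circles $|r|=32(m+1)$ and $|r'|=32(n+1)$, whose radii are at most $\tau$. This gives
\begin{equation}\label{e.coef}
|\bU_{mn}|\leq C16^{-m-n},\qquad|\bd_m|\leq C\tau^{-1/2}|\alpha(s)|16^{-m}.
\end{equation}
By Lemma~\ref{l.res}(iii) and Cauchy's formula, $\bU_{mn}\to u_{mn}(\mu)$. So $(8^{m+n}\bU_{mn})$ and $(8^{-m-n}V_{mn})$, extended by zero, converge in trace norm to $\tilde u(\mu)$ and $\tilde v$. Since $D(\mu)\neq0$ by \eqref{e.D}, we obtain
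\begin{equation}\label{e.detN}
\det(1-K_s^N)=F(s)\det(1-\bU V)\sim F(s)D(\mu).
\end{equation}
Moreover, the symmetric matrix $T=V(1-\bU V)^{-1}$ is well defined, and $|T_{mn}|\leq C8^{m+n}$. We have
\begin{equation}\label{e.inv}
(1-K_s^N)^{-1}=R+R\Psi T\Psi^TR,\qquad\|(1-K_s^N)^{-1}\|\leq e^{C\tau^{3/4}},
\end{equation}
where the bound uses Lemma~\ref{l.res}(i) and \eqref{e.moments}.

\smallskip
\emph{Step 3: the cancellation.} Write $\phi=f_s^N$. The Schur complement of $1-K_s^N$ in $\cM_s^N$ is
\[
S=s-\frac{2\gamma}\tau-\la\phi,(1-K_s^N)^{-1}\phi\ra_*.
\]
Since $\Psi^TR\phi=(1-\bU V)\be-\bd$, the two terms in \eqref{e.inv} contribute
\[
\begin{aligned}
\la\phi,R\phi\ra_*&=\la a,Ra\ra_*-2(\be-\bd)^TV\be+\be^TV\bU V\be,\\
\la\phi,R\Psi T\Psi^TR\phi\ra&=\be^TV\be-\be^TV\bU V\be-2\bd^TV\be+\bd^TT\bd.
\end{aligned}
\]
Their sum is $\la a,Ra\ra_*-2\gamma/\tau+\bd^TT\bd$. Therefore
\[
S=B(s)-\bd^TT\bd.
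\]
By \eqref{e.coef}, we have $\bd^TT\bd=O(\tau^{-1}|\alpha|^2)$, while $|B|\asymp\tau^{-1/4}|\alpha|^2$ by Lemma~\ref{l.FB}. Hence $S\sim B(s)$, and \eqref{e.detN} gives $\det\cM_s^N\sim P(s)D(\mu)$.

We also have $|S|\geq e^{-C\tau^{3/4}}$. Together with \eqref{e.inv}, the block inversion formula yields $\|(\cM_s^N)^{-1}\|\leq e^{C\tau^{3/4}}$. By \eqref{e.trunc}, we conclude that $\det\cM_s\sim\det\cM_s^N$.
\end{proof}

\section{Upper bound}\label{s.upper}

On the horizontal line $\Im s=y$, the function $\Re s^3/12$ has a local maximum at $\Re s=-y$, with value $y^3/6$. We need to know that $\log|\Xi|$ stays below this value after the line leaves $\Sigma$.

\begin{proposition}\label{p.upper}
Fix $L>0$. Uniformly for $s=x+iy$ with $|s|\leq L\sqrt\tau$, $y\geq0$ and $x\geq-\frac23y$, we have
\[
\log|\Xi(s)|\leq\tfrac5{32}y^3+o(\tau^{3/2}).
\]
\end{proposition}

We begin with a rougher bound that holds in every direction.

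\begin{lemma}\label{l.rough}
Fix $L>0$. Uniformly for $|s|\leq L\sqrt\tau$, we have
\[
\log|\Xi(s)|\leq\tfrac2{27}(|s|-\Re s)^3+O(\tau).
\]
\end{lemma}

\begin{proof}
Let $s=x+iy$ and $c^2=\max(1,\frac12(|s|-x))$. Then $c^4+c^2x\geq y^2/4$, so
\[
\cE\leq\tfrac43c^3,\qquad c=O(\tau^{1/4}).
\]
For $0<\Re p<\tau$, we have $\frac{\pi/\tau}{\sin(\pi p/\tau)}=\int_\R\frac{e^{-rp}}{1+e^{-\tau r}}dr$. Hence
\begin{equation}\label{e.fermi}
K(s+u,s+u')=\int_\R\frac{\cA(s+u+r)\cA(s+u'+r)}{1+e^{-\tau r}}\,dr,
\end{equation}
where $\cA(p)=\int_{(c)}e^{z^3/3-pz}\rho(z/\tau)\,dz$. For all real $u$, we have $|\cA(s+u)|\leq Ce^{\cE-cu}$. The part $r<-1$ of \eqref{e.fermi} therefore has trace norm at most $Ce^{2\cE+2c-\tau}\leq1$.

Call the remaining part $K'$. It has the form $\cA'\sigma\cA'$, where $\cA'$ has kernel $\cA(s-1+u+u')$ and $\sigma$ is a multiplication operator of norm at most $1$. With $z=z(\eta)$ as in \eqref{e.E}, we can factor $\cA'=X\sigma'X^T$, where $\|\sigma'\|\leq C$ and $X:L^2(\R)\to L^2(\R_+)$ has kernel
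\[
X(u,\eta)=e^{-zu}\,e^{(\cE+c-c\eta^2)/2}.
\]

Let $\varsigma_1\geq\varsigma_2\geq\cdots$ be the singular values of $X$. The factor $e^{-iyu/2c}$ does not affect them. The coefficients of $e^{-(c+i\eta)u}$ in the orthonormal Laguerre basis $\sqrt{2c}\,L_j(2cu)e^{-cu}$ are $\sqrt{2c}\,(i\eta)^j/(2c+i\eta)^{j+1}$. The sum of their squared moduli over $j\geq k$ is $\frac1{2c}(\frac{\eta^2}{\eta^2+4c^2})^k$. Removing the first $k$ components is a perturbation of rank $k$, so for $0\leq k\leq c^3/2$,
\[
\sum_{j>k}\varsigma_j^2\leq\int_\R e^{\cE+c-c\eta^2}\Big(\frac{\eta^2}{4c^2}\Big)^kd\eta
\leq Ce^{\cE+c}\Big(\frac k{4ec^3}\Big)^k\leq Ce^{\frac43c^3+c-3k}.
\]
In the last step we used $8e>e^3$. For $k=\lfloor c^3/2\rfloor$ the r.h.s.\ is bounded. By Horn's inequalities for the singular values of a product \cite[Chapter 1]{simon},
\[
\begin{aligned}
\log\det(1+|K'|)&\leq\sum_{j\geq1}\log(1+C\varsigma_j^4)\\
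&\leq2\sum_{k\geq0}\big(\tfrac43c^3+c-3k\big)_++Cc^3=\tfrac{16}{27}c^6+O(c^4).
\end{aligned}
\]

Finally, write $\cM_s=1-K'+Y$. By \eqref{e.basic}, the operator $Y$ is the sum of an operator of trace norm at most $1$ and an operator of rank at most two and norm at most $e^{C\tau^{3/4}}$. So $\det(1+|Y|)\leq e^{C\tau^{3/4}}$. The lemma now follows from the inequality $|\det(1-K'+Y)|\leq\det(1+|K'|)\det(1+|Y|)$ of \cite{ss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.upper}]
For $x\geq0$ we have $|s|-x\leq y$, and Lemma~\ref{l.rough} suffices. On the wedge $\mathcal W=\{-\frac23y\leq x\leq0\}$, consider the harmonic polynomial
\[
p(s)=\tfrac1{10}(x^3-3xy^2)+\tfrac3{40}(y^3-3x^2y).
\]
For fixed $y$, its maximum in $\mathcal W$ is attained at $x=-y/2$ and equals $\frac5{32}y^3$. We estimate the subharmonic function $\log|\Xi|-p$ on the boundary of $\mathcal W\cap\{|s|\leq L'\sqrt\tau\}$, where $L'>L$ is fixed.

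On the side $x=0$, it is at most $O(\tau)$, by Lemma~\ref{l.rough} and $\frac2{27}<\frac3{40}$. On the side $x=-\frac23y$, we have
\[
\tfrac1{12}\Re s^3=\tfrac{23}{162}y^3\leq\tfrac{157}{1080}y^3=p(s).
\]
There we use Proposition~\ref{p.tail} for $|s|\geq\delta\sqrt\tau$ and Lemma~\ref{l.rough} for $|s|\leq\delta\sqrt\tau$. Since $\delta>0$ is arbitrary, we get the bound $o(\tau^{3/2})$. On the arc, Lemma~\ref{l.rough} gives the bound $C|s|^3$ for large $t$, with $C$ independent of $L'$.

Let $\theta_0$ be the direction of the bisector of $\mathcal W$. The opening of $\mathcal W$ is $\arctan\frac23<\frac\pi4$, so the harmonic function $\Re(se^{-i\theta_0})^4$ is comparable to $|s|^4$ in $\mathcal W$. By the maximum principle,
\[
\log|\Xi(s)|-p(s)\leq o(\tau^{3/2})+\frac{C|s|^4}{L'\sqrt\tau},\qquad s\in\mathcal W,\ |s|\leq L'\sqrt\tau.
\]
For $|s|\leq L\sqrt\tau$, the last term is at most $CL^4\tau^{3/2}/L'$. As $L'$ is arbitrary, the proposition follows.
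\end{proof}

\section{Saddle point}\label{s.saddle}

We can now evaluate the integral in \eqref{e.fourier}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Put
\[
y_0=\sqrt{2\lambda\tau},\qquad s_*=(-1+i)y_0,\qquad\Phi(s)=\frac{s^3}{12}+i\lambda\tau s.
\]
Then $\Phi'(s_*)=0$, and
\[
\frac{s_*^2}{4\tau}=-i\lambda,\quad(-s_*)^{3/2}=\Theta,\quad\Phi(s_*)=\frac{\Theta^2}6,\quad\Re\Phi(s_*)=-\frac{y_0^3}3.
\]
The r.h.s.\ of \eqref{e.main} has modulus $\exp(-(\frac13+o(1))y_0^3)$. We may therefore discard any term that is $O(\exp(-(\frac13+\delta)y_0^3))$ for some $\delta>0$.

For $s/\sqrt\tau$ in a compact subset of $\Sigma$, Proposition~\ref{p.tail} and Cauchy's estimates show that the first two derivatives of $\Xi/P$ tend to zero. Since $P'/P\sim s^2/4$ and $P''/P\sim s^4/16$, we get
\begin{equation}\label{e.der}
\Xi^{(j)}(s)\sim(s^2/4)^jP(s)D(s^2/4\tau),\qquad j=1,2.
\end{equation}
Next, let $s=x+iy$ with $x\geq2y_0-1$ and $|y|\leq y_0+1$. With $c=\sqrt{y_0}$ we have $\cE\leq-cx/2$, so \eqref{e.basic} gives $\Xi(s)=s-2\gamma/\tau+O(e^{-x})$. Hence
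\begin{equation}\label{e.right}
|\Xi''(x+iy)|\leq Ce^{-x},\qquad x\geq2y_0,\quad0\leq y\leq y_0.
\end{equation}
We can thus replace the real line in \eqref{e.fourier} by the contour that runs along the real axis from $-\infty$ to $-3y_0$, then vertically to $(-3+i)y_0$, and then horizontally to $+\infty+iy_0$.

Since $\Xi''$ is a probability density on $\R$, the first part contributes at most $\Xi'(-3y_0)=\exp(-(\frac94+o(1))y_0^3)$. On the vertical part $\Re\Phi\leq-\frac32y_0^3$, so it is negligible by \eqref{e.der}. On the horizontal part we have $|e^{i\lambda\tau s}|=e^{-y_0^3/2}$. By Proposition~\ref{p.upper}, Cauchy's estimates on unit discs and \eqref{e.right}, the portion $x\geq-\frac35y_0$ contributes at most $\exp(-(\frac{11}{32}+o(1))y_0^3)$. This is also negligible, because $\frac{11}{32}>\frac13$.

It remains to integrate over $s=s_*+u$ with $-2y_0\leq u\leq\frac25y_0$. Since $\frac35>1/\sqrt3$, the asymptotics \eqref{e.der} hold uniformly on this segment. There,
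\[
\Phi(s_*+u)-\Phi(s_*)=\frac{s_*u^2}4+\frac{u^3}{12},
\]
and the real part of this expression is at most $-y_0u^2/5$. The function $\omega(s)=-\frac{2\sqrt2}3(-s)^{3/2}$ satisfies
\[
\omega(s_*+u)-\omega(s_*)=\sqrt{-2s_*}\,u+O(y_0^{-1/2}u^2).
\]
After rescaling $u$ by $y_0^{-1/2}$, we can apply dominated convergence and obtain
\[
\Gamma(1-i\lambda)^2g_\lambda(t)\sim\frac{s_*^4}{16}P(s_*)e^{i\lambda\tau s_*}D(-i\lambda)\int_\R e^{s_*u^2/4+\sqrt{-2s_*}\,u}\,du.
\]
The integral equals $2\sqrt\pi\,e^2(-s_*)^{-1/2}$. The total power of $-s_*$ is $4-\frac58-\frac12=\frac{23}8$, and $(-s_*)^{23/8}=\Theta^{23/12}$. Together with \eqref{e.D}, this gives \eqref{e.main}.
\end{proof}

\section{Other initial data}\label{s.other}

In this section, $H^{\rm nw}$ and $H^{\rm st}$ denote $h(t,0)+t/24$ for the narrow wedge and the stationary initial data.

\begin{proof}[Proof of Theorem~\ref{t.other}(i)]
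By \cite{acq}, see also \cite{bg}, we have
\[
Q(s):=\EE\exp(-e^{H^{\rm nw}-\tau s})=\det(1-K_s),\qquad s\in\R,
\]
where $K$ is now the kernel \eqref{e.fermi} with $\cA=\Ai$. In other words, $\rho$ is replaced by $1$ in the definition of $G$. Since $Q$ is the distribution function of $(H^{\rm nw}-\log\cX_1)/\tau$,
\[
\Gamma(1-i\lambda)g_\lambda(t)=\int_\R e^{i\lambda\tau s}Q'(s)\,ds.
\]

We apply the preceding arguments to the upper left block of $\cM_s$ alone. For $\rho=1$, the appendix gives $D(\mu)=e^{\pi^2\mu^2/6}$. From \eqref{e.trunc}, \eqref{e.detN}, \eqref{e.inv} and Lemma~\ref{l.FB}, we obtain
\begin{equation}\label{e.Q}
Q(s)\sim c_0(-s)^{-1/8}e^{s^3/12}e^{\pi^2\mu^2/6}
\end{equation}
in the setting of Proposition~\ref{p.tail}. The proofs in Section~\ref{s.upper} apply to $Q$, with \eqref{e.Q} in place of \eqref{e.tail} and without the rank two term, and \eqref{e.right} holds for $Q'$. The contour of Section~\ref{s.saddle} then gives
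\[
\Gamma(1-i\lambda)g_\lambda(t)\sim\frac{s_*^2}4\,c_0(-s_*)^{-1/8}e^{\Phi(s_*)}e^{-\pi^2\lambda^2/6}\cdot2\sqrt\pi\,(-s_*)^{-1/2},
\]
which is the claim.
\end{proof}

For bounded initial data we do not use an exact formula. The idea is that $\log|g_\lambda|$ is the boundary value of a subharmonic function, which can be controlled by comparison with the two solvable cases.

\begin{proof}[Proof of Theorem~\ref{t.other}(ii)]
Let $H=h(t,0)+t/24$, $M(z)=\EE e^{-zH}$ and $\Lambda=L+2$. We claim that
\begin{equation}\label{e.M}
M(\Lambda)\leq e^{C\sqrt t},\qquad M(1)\geq e^{-C\tau}.
\end{equation}

First, $Q$ is log-concave on $\R$. Indeed, $e^{H^{\rm nw}}$ is a limit in law of normalized partition functions of lattice polymers with Gaussian weights \cite{akq}. Their logarithms are convex in the weights, so Pr\'ekopa's theorem applies before the limit. Let $x_1=4\sqrt{\Lambda\tau}$. By \eqref{e.Q}, the average slope of $\log Q$ on $[-x_1,-x_1/2]$ is $(\frac7{48}+o(1))x_1^2\geq2\Lambda\tau$. Hence $Q(-x)\leq e^{-2\Lambda\tau(x-x_1)_+}$, and
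\[
\Gamma(1+\Lambda)\,\EE e^{-\Lambda H^{\rm nw}}=\Lambda\tau\int_\R e^{\Lambda\tau x}Q(-x)\,dx\leq2e^{\Lambda\tau x_1}\leq e^{C\sqrt t}.
\]
Write $Z(t,0)=\int_\R\cZ(y)e^{h(0,y)}dy$, where $\cZ$ is the Green's function. For each $y$, the variable $\cZ(y)e^{y^2/2t+t/24}$ has the law of $e^{H^{\rm nw}}$. Restricting the integral to $[0,1]$ and applying Jensen's inequality, we get $M(\Lambda)\leq C\,\EE e^{-\Lambda H^{\rm nw}}$. This proves the first bound in \eqref{e.M}.

Again by Jensen's inequality,
\[
\log\int_\R\cZ e^W\geq\log\int_\R\cZ+\frac{\int_\R W\cZ}{\int_\R\cZ}.
\]
Given $\xi$, the last term is a centered Gaussian variable. Thus, for all $x$,
\[
\PP(H>x+\|h(0,\cdot)\|_\infty)\leq2\PP(H^{\rm st}>x).
\]
Since $H^{\rm st}/\tau$ converges in law \cite{bcfv}, we have $\PP(H\leq C\tau)\geq\frac12$, which gives the second bound in \eqref{e.M}.

Now $M$ is analytic in the half-disc $\{|z|<\Lambda,\ \Re z>0\}$ and continuous up to its boundary. We have $|M|\leq1+M(\Lambda)$ on the arc, and $|M(-i\lambda)|=|g_\lambda(t)|\leq1$ on the diameter. The harmonic measure seen from $z=1$ has density at least $c_L>0$ on $i[-L,L]$. By the subharmonicity of $\log|M|$,
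\[
\log M(1)\leq\log(1+M(\Lambda))+c_L\int_{-L}^L\log|g_\lambda(t)|\,d\lambda.
\]
With \eqref{e.M}, this proves the integral bound. The last assertion follows from Markov's inequality.
\end{proof}

\appendix

\section{Proof of \texorpdfstring{\eqref{e.D}}{the determinant identity}}

Since $D$ is entire, we may assume $\mu>0$. Then $(u_{mn})$ is the Gram matrix of the $\pi_m$ in $L^2(0,\mu)$, and so
\[
D(\mu)=\det(1-\mathcal V)_{L^2(0,\mu)},\qquad\mathcal V(p,p')=\sum_{m,n\geq0}v_{mn}\pi_m(p)\pi_n(p').
\]
We will factor $1-\mathcal V$ into triangular operators, in the manner of Gohberg and Krein \cite{gk}.

For large $a,b>0$, by \eqref{e.v} and the addition formula for the sine,
\begin{equation}\label{e.laplace}
\begin{aligned}
-\int_0^\infty\!\!\int_0^\infty e^{-ap-bp'}\mathcal V(p,p')\,dp\,dp'&=\frac{G(-1/a,-1/b)-1}{a+b}\\
&=\frac{\beta(a)\beta(b)}{\vartheta(a)+\vartheta(b)}-\frac1{a+b},
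\end{aligned}
\end{equation}
where
\[
\begin{aligned}
\beta(a)&=\rho(-1/a)\frac{\pi/a}{\sin(\pi/a)}=1-\frac{2\gamma}a+O(a^{-2}),\\
\vartheta(a)&=\pi\cot\frac\pi a=a-\frac{\pi^2}{3a}+O(a^{-3}).
\end{aligned}
\]
The functions $\beta(a)$ and $\vartheta(a)-a$ are analytic and bounded for $|a|\geq2$. For $u\geq0$, we can therefore expand
\[
\beta(a)e^{-u(\vartheta(a)-a)}=1+\sum_{j\geq0}\ell_j(u)a^{-j-1},\qquad|\ell_j(u)|\leq C2^je^{Cu},
\]
with $\ell_0(u)=\pi^2u/3-2\gamma$. Define the Volterra kernel
\[
\mathcal L(p,u)=\mathbf 1_{\{p\geq u\}}\sum_{j\geq0}\ell_j(u)\frac{(p-u)^j}{j!}.
\]
It is bounded by $Ce^{Cp}$, and for large $a$,
\[
e^{-au}+\int_0^\infty e^{-ap}\mathcal L(p,u)\,dp=\beta(a)e^{-u\vartheta(a)}.
\]
We multiply this identity by the same one for $b$ and integrate over $u>0$. Comparing with \eqref{e.laplace}, we find that
\[
-\mathcal V=\mathcal L+\mathcal L^T+\mathcal L\mathcal L^T.
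\]
Since $\mathcal L$ is triangular, this gives $1-\mathcal V=(1+\mathcal L)(1+\mathcal L^T)$ on $L^2(0,\mu)$.

The regularized determinant $\det_2$ equals $1$ on each Volterra factor. Its product rule \cite[Chapter 9]{simon} gives $\det_2(1-\mathcal V)=\exp(-\tr\mathcal L\mathcal L^T)$. On the other hand, $\mathcal V$ is trace class with a continuous kernel. Approaching the diagonal from one side, we get
\[
-\tr\mathcal V=\int_0^\mu\ell_0(p)\,dp+\tr\mathcal L\mathcal L^T.
\]
Therefore
\[
D(\mu)={\det}_2(1-\mathcal V)\,e^{-\tr\mathcal V}=\exp\int_0^\mu\Big(\frac{\pi^2p}3-2\gamma\Big)dp,
\]
which is \eqref{e.D}. If $\rho$ is replaced by $1$, then $\beta(a)=1+O(a^{-2})$, and the same proof gives $D(\mu)=e^{\pi^2\mu^2/6}$.

\end{document}
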